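\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\bk}{\Bbbk}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\radl}{\overline{\operatorname{rad}}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\val}{val}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[An infinitesimal singular block in arbitrary characteristic]{The structure of an infinitesimal singular block of $GL_N$ in arbitrary characteristic}
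\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be $GL_{n+1}$ or $SL_{n+1}$ over an algebraically closed field of characteristic $p>0$. Hardesty studied a singular block of $G_1$ with $n+1$ irreducible modules, and conjectured that its indecomposable projective modules have Loewy length $2n+1$. This was known for very large $p$. We prove it for every prime and give a closed formula for the Loewy layers. In fact, we present the basic algebra of the block by generators and relations, show that it is Koszul, and compute all higher extensions between the irreducible modules. Conversely, if $n+1>p^2$, then Lusztig's character formula fails in every block of $G_1$ other than these and the Steinberg blocks.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be $GL_{n+1}$ or $SL_{n+1}$ with $n\geq 1$, over an algebraically closed field $\bk$ of characteristic $p>0$. Write $G_1$ for its Frobenius kernel and $T$ for the diagonal torus. This paper concerns the blocks of $G_1$ in which all but one of the coordinates of $\lambda+\rho$ are congruent modulo $p$. Such a block has $n+1$ irreducible modules $L_0,\dots,L_n$. We describe it completely, together with its lift to $G_1T$, without any assumption on $p$.

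The general theory of Loewy series for $G_1T$ depends on Lusztig's character formula. Regular blocks were treated by Andersen and Kaneda \cite{ak} and by Andersen, Jantzen and Soergel \cite{ajs}. For $p\gg0$, Riche \cite{riche} proved that the singular blocks are Koszul too, and Abe and Kaneda \cite{abk} deduced the Loewy series of all baby Verma modules and the Loewy lengths of all projectives. These results assume Lusztig's formula for the regular block, which by Williamson \cite{williamson} fails for some primes that are exponentially large in $n$.

Hardesty \cite{hardesty} found that the blocks considered here are much better behaved. For odd $p\nmid n+1$, he determined the Loewy series of the baby Verma modules (his Theorem~6.3) and the groups $\Ext^1_{G_1}(L_i,L_j)$ (Theorem~5.1). He also obtained the Loewy series of the indecomposable projectives (Theorem~7.3), but only under the conjecture that their Loewy length is $2n+1$ (Conjecture~7.1), which is known for $p\gg0$ by \cite{abk}. For $n=2$ and $p>3$, a presentation of the basic algebra had been given by Towers \cite{towers}.

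Our main result is {\bf Theorem~\ref{thm:basic}}. It states that, for all $n$ and $p$, the block is Morita equivalent to an explicit truncation of a Clifford algebra, that this algebra is Koszul, and that
\[
\Ext^{r+s}_{G_1}(L_i,L_j)^{(-1)}\cong \nabla(r\varpi_1+s\varpi_n)\qquad(r,s\geq0,\ r-s=i-j),
\]
with all other extension groups equal to zero. From this we deduce {\bf Theorem~\ref{thm:proj}}, which proves Hardesty's conjecture for every prime, shows that the projectives are rigid, and gives their layers in closed form. Along the way, {\bf Theorem~\ref{thm:verma}} determines the entire submodule lattice of each baby Verma module, again for every prime. The proofs do not use the results of \cite{hardesty} or \cite{riche}.

One may ask whether other singular blocks behave equally well. For $n+1>p^2$ the answer is negative. We show in {\bf Theorem~\ref{thm:converse}} that Lusztig's character formula then holds in the blocks above, in the Steinberg blocks, and in no others. We do not obtain a full classification for $n+1\leq p^2$, a range which includes the regular blocks.

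The algebras that appear have been studied in geometry. Our basic algebra is the quiverized Clifford algebra of Buchweitz, Leuschke and Van den Bergh \cite{blv}, with the generic matrix replaced by a scalar one. Its Koszul dual is Hara's noncommutative resolution of the minimal nilpotent orbit closure \cite{hara}, and Koszul dual pairs of this kind occur in the work of McBreen and Webster on hypertoric varieties \cite{mw}. What is new here is the identification with the block in every characteristic. Among the tools, we take the maps between twisted baby Verma modules from \cite{ak,ajs}, and the idea of finding relations by means of the $G$-action from \cite{towers}.

{\bf The case of special linear groups:} We work with $GL_{n+1}$. Remark~\ref{rmk:SL} transfers the results to $SL_{n+1}$, also when $p\mid n+1$. The only exception is that Theorem~\ref{thm:basic} does not apply to $SL_2$ with $p=2$, where $L_0$ and $L_1$ become isomorphic.

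\section{Notation and preliminaries}

Put $N=n+1$ and $G=GL_N$. Let $B$ and $B^+$ be the lower and upper triangular Borel subgroups. Let $\bX=\mathbb{Z}^N$ be the weight lattice, with basis $\epsilon_1,\dots,\epsilon_N$, and let $W$ be the Weyl group, with longest element $w_0$. We set
\[
\rho=(n,\dots,1,0),\qquad \theta=\epsilon_1-\epsilon_N,\qquad [k,l]=\{k,\dots,l\},\qquad \epsilon_S=\sum_{k\in S}\epsilon_k,
\]
and write $R\sd S$ for the symmetric difference of two sets. The natural module is $V$, with basis $v_1,\dots,v_N$, and $M^{(1)}$ is the Frobenius twist of $M$.

The irreducible, Weyl and induced $G$-modules are $L(\lambda)$, $\Delta(\lambda)$ and $\nabla(\lambda)$, the Weyl character is $\chi(\lambda)$, and $\St=L((p-1)\rho)$. For $G_1T$ we have the irreducible module $\hL(\lambda)$, its projective cover $\hQ(\lambda)$, and
\[
\hZ(\lambda)=\operatorname{coind}_{B_1^+T}^{G_1T}\lambda,\qquad \hZ'(\lambda)=\operatorname{ind}_{B_1T}^{G_1T}\lambda .
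\]
It is convenient to put $Z(u)=\hZ(u+(p-1)\rho)$ for $u\in\bX$. We write $\radl_dM=\rad^dM/\rad^{d+1}M$, and call $M$ \emph{rigid} if its radical and socle series coincide. For a $G_1T$-module, both series are unchanged by restriction to $G_1$.

The \emph{content} of an element of $\bX$ is the multiset of its coordinates modulo $p$. We use the following facts from \cite{jantzen}, all of which hold for every $p$.

\begin{enumerate}
\item[(F1)] The module $\hZ(\lambda)$ has head $\hL(\lambda)$, and $\ch Z(u)=e^u\ch\St$. Also $\hZ'(\lambda)\cong\operatorname{coind}_{B_1T}^{G_1T}(\lambda-(p-1)(\rho-w_0\rho))$ (see II.9.2, II.9.6).
\item[(F2)] The module $\hQ(\lambda)$ is injective, it restricts to an indecomposable projective $G_1$-module, and $\ch\hQ(\lambda)=\sum_\mu[\hZ(\mu):\hL(\lambda)]\ch\hZ(\mu)$ (see II.11.3--5).
\item[(F3)] Assign to $L(\lambda)$ and $\hL(\lambda)$ the content of $\lambda+\rho$. Every $G$-module and every $G_1T$-module is a direct sum of modules whose composition factors have a single content, compatibly with restriction. The factors of $Z(u)$ have the content of $u$. The contents index the blocks of $G_1$ (see II.6.17, II.9.15, II.9.22).
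\item[(F4)] Having a good filtration, or a Weyl filtration, is preserved by tensor products and direct summands. If $M$ has a Weyl filtration, then $\Hom_G(M,-)$ is exact on modules with a good filtration, and $\dim\Hom_G(M,\nabla(\mu))$ is the coefficient of $\chi(\mu)$ in $\ch M$. Moreover $\St\otimes\Delta(\mu)^{(1)}\cong\Delta((p-1)\rho+p\mu)$ (see II.3.19, II.4.16--21).
\end{enumerate}
For a $G$-module $M$, Frobenius reciprocity gives a natural inclusion
\begin{equation}\label{eqn:frob}
\Hom_G(M,\nabla(\mu))=\Hom_B(M,\mu)\subseteq\Hom_{B_1T}(M,\mu)=\Hom_{G_1T}(M,\hZ'(\mu)).
\end{equation}

{\bf The block:} Fix an integer $0<b<p$. For $0\leq i\leq n$ put
\[
\nu_i=-p\epsilon_{[1,i]}-b\epsilon_{i+1},\qquad \lambda_i=(p-1)\rho+\nu_i,\qquad L_i=L(\lambda_i).
\]
The $\lambda_i$ are restricted, and the $L_i$ are the irreducible modules in the block $\mathcal{C}$ of $G_1$ with content $\{0^n,-b\}$. Every block with $n$ equal residues and one different residue is a determinant twist of such a $\mathcal C$. The weights of \cite{hardesty} correspond to $b=p-1$.

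A \emph{cell} is a pair $c=(i,x)\in[0,n]\times\bX$, and we write $\hL(c)=\hL(\lambda_i+px)$ and $\hQ(c)=\hQ(\lambda_i+px)$. The cells $(i,x)$ and $(i+1,x+\epsilon_k)$ are called \emph{adjacent}. A \emph{vertex} is a weight $v=py-b\epsilon_t$ with $y\in\bX$ and $t\in[1,N]$. Both $y$ and $t=t(v)$ are determined by $v$. For $S\subseteq[1,N]\setminus\{t\}$ we define the cell
\[
c(v,S)=(|S|,\,y+\epsilon_S),
\]
and say that $v$ is a \emph{vertex of} this cell. Thus each vertex belongs to $2^n$ cells, and the vertices of $(i,x)$ are the elements of $px+W\nu_i$. The head of $Z(v)$ is $\hL(c(v,[1,t-1]))$.

\begin{rmk}\label{rmk:SL}
Let $G'=SL_N$ and $T'=T\cap G'$. The center of $G$ acts by a character on any indecomposable $G_1T$-module, and together with $G_1'T'$ it generates $G_1T$. Hence such a module has the same submodules over $G_1'T'$. Restriction also preserves projectivity, so it takes $\hL$, $\hZ$, $\hZ'$ and $\hQ$ to their counterparts. Theorems~\ref{thm:verma} and~\ref{thm:proj} therefore hold for $G'$.

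Since $G_1/G_1'\cong\mu_p$, for $M,M'\in\mathcal C$ we have
\[
\Hom_{G_1'}(M,M')=\bigoplus_{a=0}^{p-1}\Hom_{G_1}(M\otimes{\det}^a,M').
\]
The content $\{0^n,-b\}$ is invariant under a nonzero shift only if $N=p=2$. In all other cases the terms with $a\neq0$ vanish. Restriction then identifies $\mathcal C$ with a block of $G_1'$, and Theorem~\ref{thm:basic} holds for $G'$.
\end{rmk}

\section{Multiplicity formulas}

In this section we construct the projective modules and prove the following.

\begin{prop}\label{prop:mult}
\quad
\begin{enumerate}
\item For a vertex $v$, the composition factors of $Z(v)$ are the $2^n$ modules $\hL(c(v,S))$, each with multiplicity one.
\item Each $\hQ(\lambda_i)$ is the restriction of a $G$-module $Q_i$ which is a direct summand of the tensor product of $\St$ with a tilting module, and
\[
\ch Q_i=\ch\St\cdot\sum_{u\in W\nu_i}e^u .
\]
\end{enumerate}
\end{prop}

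In particular $Q_i$ is tilting and, by (F4), $\Delta(\mu)^{(1)}\otimes Q_i$ has a Weyl filtration for every dominant $\mu$.

We first bound the multiplicities from below. An element $w\in W$ defines a total order $w(1)\prec\dots\prec w(N)$. Let $Z^\prec(v)$ be the module coinduced from the character $v+(p-1)w\rho$ of $(wB^+w^{-1})_1T$. By (F1), the usual order gives $Z(v)$ and the reverse order gives $\hZ'(v+(p-1)\rho)$.

\begin{lem}\label{lem:twist}
The module $Z^\prec(v)$ has the same character as $Z(v)$, and its head is $\hL(c(v,S))$ with $S=\{s: s\prec t(v)\}$.
\end{lem}

\begin{proof}
It is the twist of $Z(w^{-1}v)$ by $w$, and $\ch\St$ is $W$-invariant. Since $L_i$ is a $G$-module, the twist of $\hL(i,x)=L_i\otimes px$ is $\hL(i,wx)$. Now apply this to the head of $Z(w^{-1}v)$.
\end{proof}

For the upper bound we use the divided power functors of the categorical action in \cite[\S7.5]{cr}, although only their effect on characters is needed.

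\begin{lem}\label{lem:Q}
There is a direct summand $Q_i$ of the tensor product of $\St$ with exterior powers of $V^*$ whose character is $\sum_{u\in W\nu_i}\ch Z(u)$.
\end{lem}

\begin{proof}
For $0\leq r\leq p$ define
\[
(u_r,d_r)=\begin{cases}
\big(((-r)^{i+1},0^{n-i}),\ i+1\big)&\text{if }r\leq b,\\
\big(((-r)^{i},-b,0^{n-i}),\ i\big)&\text{if }r>b.
\end{cases}
\]
Then $u_0=0$ and $u_p=\nu_i$. Put $M_0=\St$, and let $M_r$ be the summand of $M_{r-1}\otimes\Lambda^{d_r}V^*$ with the content of $u_r$. We claim that $\ch M_r=\sum_{u\in Wu_r}\ch Z(u)$, so that we can take $Q_i=M_p$.

By induction, $\ch M_r$ is the sum of those $\ch Z(u-\epsilon_K)$, with $u\in Wu_{r-1}$ and $|K|=d_r$, which have the content of $u_r$. Let $m_a$ be the number of $k\in K$ for which the $k$th coordinate of $u$ has residue $a$. Subtracting $\epsilon_K$ changes the multiplicity of $a$ in the content by $m_{a+1}-m_a$. These differences, together with $\sum m_a=d_r$, determine the $m_a$. So we retain exactly those $K$ on which all coordinates of $u$ are congruent to $-(r-1)$, and hence equal to $-(r-1)$. The resulting weights are the elements of $Wu_r$. Each arises once, because $K$ is the set of its coordinates equal to $-r$.
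\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mult}]
The module $Q_i$ of Lemma~\ref{lem:Q} is projective over $G_1T$. As $\nu_i$ is the lowest element of $W\nu_i$, it follows from (F2) that $\hQ(\lambda_i)$ is a summand of $Q_i$. By Lemma~\ref{lem:twist}, $[Z(u):\hL(\lambda_i)]\geq1$ for all $u\in W\nu_i$. So (F2) gives $\ch\hQ(\lambda_i)\geq\ch Q_i$, which proves (2). It also shows that $[Z(v):\hL(i,x)]$ is $1$ if $v\in px+W\nu_i$ and $0$ otherwise. This proves (1).
\end{proof}

Combining this with (F2), we obtain
\begin{equation}\label{eqn:cartan}
[\hQ(c):\hL(c')]=\#\{\text{common vertices of $c$ and $c'$}\}.
\end{equation}

\section{The Loewy series for $\hZ(\lambda_i+p\nu)$ and $\hZ'(\lambda_i+p\nu)$}

Fix a vertex $v$ and put $t=t(v)$. In this section $R$, $R'$ and $S$ denote subsets of $[1,N]\setminus\{t\}$.

\begin{thm}\label{thm:verma}
Up to isomorphism, $Z^\prec(v)$ depends only on $S=\{s:s\prec t\}$; denote it by $Z(v,S)$.
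\begin{enumerate}
\item The image $M_R$ of a nonzero map $\hQ(c(v,R))\to Z(v,S)$ has composition factors $\hL(c(v,R'))$ with $R\sd S\subseteq R'\sd S$. Every submodule of $Z(v,S)$ is a sum of some of the $M_R$.
\item The module $Z(v,S)$ is rigid of Loewy length $n+1$, and
\[
\radl_dZ(v,S)\cong\bigoplus_{|R\sd S|=d}\hL(c(v,R)).
\]
\end{enumerate}
\end{thm}

The baby Verma module and its dual are the cases $S=[1,t-1]$ and $S=[t+1,N]$. In the first case, (2) reads
\[
\radl_d\hZ(\lambda_i+p\nu)\cong\bigoplus_{\substack{X\subseteq[1,i],\ Y\subseteq[i+2,N]\\ |X|+|Y|=d}}\hL(\lambda_{i-|X|+|Y|}+p\nu-p\epsilon_X+p\epsilon_Y),
\]
which extends \cite[Theorem~6.3]{hardesty} to all primes.

\begin{lem}\label{lem:inter}
Suppose that $k$ immediately precedes $l$ in $\prec$, and let $\prec'$ be obtained by exchanging them. Let $\alpha=\epsilon_k-\epsilon_l$, and let $1\leq a\leq p$ be congruent to $\langle v,\alpha^\vee\rangle$. There is a map $Z^\prec(v)\to Z^{\prec'}(v)$ whose image has character
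\[
\frac{1-e^{-a\alpha}}{1-e^{-p\alpha}}\,\ch Z(v).
\]
\end{lem}

\begin{proof}
Let $P$ be the minimal parabolic subgroup containing both Borel subgroups. The two modules are coinduced from $P_1T$, starting from the baby Verma module and the dual baby Verma module of the Levi factor with highest weight $\lambda=v+(p-1)w\rho$. The former maps to the latter with irreducible image. Since $\langle\lambda,\alpha^\vee\rangle+1\equiv a$, this image has weights $\lambda,\lambda-\alpha,\dots,\lambda-(a-1)\alpha$. Coinduction is exact and multiplies characters by a fixed factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:verma}]
If $t\notin\{k,l\}$, then $a=p$ and the map in Lemma~\ref{lem:inter} is an isomorphism. This proves the first assertion.

For $s\neq t$, the lemma now gives maps $\varphi_{S,s}:Z(v,S)\to Z(v,S\sd\{s\})$. For fixed $s$, the character of the image depends only on whether $s\in S$. The two possibilities come from $(\alpha,a)$ and $(-\alpha,p-a)$, so they add up to $\ch Z(v)$. The image of $\varphi_{R,s}$ has head $\hL(c(v,R))$. As $Z(v)$ is multiplicity free, it follows that $\hL(c(v,R))$ occurs in the image of $\varphi_{S,s}$ if and only if $R$ and $S$ agree at $s$.

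Compose such maps to get $Z(v,R)\to Z(v,S)$, changing each element of $R\sd S$ once. Applying $\Hom_{G_1T}(\hQ(c(v,R')),-)$ gives a chain of maps between one-dimensional spaces. So $\hL(c(v,R'))$ occurs in the image of the composite if and only if $R'$ agrees with $R$ on $R\sd S$, that is, $R\sd S\subseteq R'\sd S$. This image has head $\hL(c(v,R))$, and hence equals $M_R$. Any submodule is a sum of images of indecomposable projectives, which proves (1).

By (1), the submodules correspond to the upward closed families of sets $R\sd S$. Passing to the radical removes the minimal members of a family, and the socle of a quotient consists of the maximal remaining sets. This gives (2).
\end{proof}

For adjacent cells $c$ and $c'$, we call a map $\hQ(c')\to\hQ(c)$ an \emph{arrow} if its image is not contained in $\rad^2\hQ(c)$.

\begin{cor}\label{cor:arrow}
\quad
\begin{enumerate}
\item The space $\Ext^1_{G_1T}(\hL(c),\hL(c'))$ has dimension one if $c$ and $c'$ are adjacent, and is zero otherwise.
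\item Suppose that $R'\sd S$ is obtained from $R\sd S$ by adding one element. Let $\phi:\hQ(c(v,R))\to Z(v,S)$ be nonzero. Then $f:\hQ(c(v,R'))\to\hQ(c(v,R))$ is an arrow if and only if $\phi f\neq0$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) By contravariant duality the dimension is symmetric in $c$ and $c'$. So we may assume that the highest weights $\lambda$ of $\hL(c)$ and $\lambda'$ of $\hL(c')$ satisfy $\lambda'\not>\lambda$. Then $\lambda$ is a maximal weight of any extension, so a nonsplit extension is a quotient of $\hZ(\lambda)$. Thus the dimension is $[\radl_1\hZ(\lambda):\hL(c')]$, which is at most one and vanishes unless the cells are adjacent. Conversely, adjacent cells have a common vertex, and a suitable $Z(v,S)$ has a nonsplit extension as a quotient.

(2) Put $L'=\hL(c(v,R'))$. The map $\phi$ sends $\rad^d\hQ(c(v,R))$ onto $\rad^dM_R$. The factor $L'$ occurs in $\radl_1M_R$ but not in $\rad^2M_R$, and by (1) it occurs once in $\radl_1\hQ(c(v,R))$. The claim follows.
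\end{proof}

\section{A truncated Clifford algebra}\label{sec:clifford}

Let $C$ be the algebra with generators $\xi_k,\eta_k$ for $k\in[1,N]$ and the relations, for $k\neq l$,
\begin{equation}\label{eqn:rel}
\begin{gathered}
\xi_k^2=\eta_k^2=0,\qquad \xi_k\xi_l+\xi_l\xi_k=\eta_k\eta_l+\eta_l\eta_k=\xi_k\eta_l+\eta_l\xi_k=0,\\
\xi_k\eta_k+\eta_k\xi_k=\xi_l\eta_l+\eta_l\xi_l .
\end{gathered}
\end{equation}
Consider also the quiver with vertices $0,\dots,n$ which has, for each $i<n$, arrows $i\to i+1$ labeled $\xi_1,\dots,\xi_N$ and arrows $i+1\to i$ labeled $\eta_1,\dots,\eta_N$. We compose paths from left to right. Let $\sA$ be its path algebra modulo \eqref{eqn:rel}, where $\xi_k$ and $\eta_k$ stand for the sums of all arrows with these labels. Write $e_i$ for its idempotents and $\Bbbk_i$ for its simple right modules.

Both algebras are graded by length. The group $GL(V)$ acts on them, with the $\xi_k$ spanning $V$ and the $\eta_k$ forming the dual basis. Let $\omega=\sum v_k\otimes v_k^*$, let $D=\operatorname{Sym}(V\oplus V^*)/(\omega)$, and let $D_{r,s}$ be the part of degree $r$ in $V$ and $s$ in $V^*$. Finally, for integers $\ell\geq0$ and $m$, put
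\[
h_{\ell,m}(u)=\frac{1}{1-u}\sum_{0\leq k\leq m}\binom{\ell}{k}(u^k-u^{\ell-k}).
\]

\begin{prop}\label{prop:A}
\quad
\begin{enumerate}
\item The algebra $\sA$ is Koszul. As $GL(V)$-modules,
\[
\Ext^d_{\sA}(\bk_i,\bk_j)\cong\bigoplus_{r+s=d,\ r-s=i-j}D_{r,s},
\]
and the Yoneda product is given by multiplication in $D$.
\item All weights of $e_i\sA$ have the form $\epsilon_Y-\epsilon_X$ with $X,Y\subseteq[1,N]$ disjoint. This weight space has Hilbert series
\[
q^{|X|+|Y|}\,h_{\ell,m}(q^2),\qquad \ell=N-|X|-|Y|,\quad m=i-|X|.
\]
\end{enumerate}
\end{prop}

The element $z=\xi_k\eta_k+\eta_k\xi_k$ of $C$ does not depend on $k$. It commutes with $\xi_k$ and $\eta_k$, so it is central. Thus $C$ is a Clifford algebra over $\bk[z]$, and the ordered monomials $\xi_S\eta_Rz^a$ form a basis, as do the $\eta_R\xi_Sz^a$. In particular, $C$ is free over its exterior subalgebras $\Lambda(\xi)$ and $\Lambda(\eta)$.

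Give $\xi_k$ \emph{height} $1$ and $\eta_k$ height $-1$. Let $\mathcal M$ be the category of right $C$-modules graded by height, and let $P_i\in\mathcal M$ be $C$ with its generator in height $i$. Right $\sA$-modules are the objects of $\mathcal M$ concentrated in heights $[0,n]$, and $e_i\sA$ is the largest such quotient of $P_i$. In $P_i$ consider the submodules
\[
I^+=\Lambda^{>n-i}(\xi)\,C,\qquad I^-=\Lambda^{>i}(\eta)\,C .
\]

\begin{lem}\label{lem:exact}
There is an exact sequence $0\to I^+\oplus I^-\to P_i\to e_i\sA\to0$.
\end{lem}

\begin{proof}
The generators of $I^\pm$ have heights outside $[0,n]$. The two monomial bases show that $I^+$ contains all elements of height $>n$, and that $I^-$ contains all elements of height $<0$. So $e_i\sA=P_i/(I^++I^-)$.

Let $F=C/\sum_k\eta_kC\cong\Lambda(\xi)\otimes\bk[z]$. Here $\xi_k$ acts by exterior multiplication and $\eta_k$ by $z$ times a contraction. After inverting $z$, this is the spin module of a hyperbolic form, which is faithful. As $C$ has no $z$-torsion, $F$ is faithful too. Now $I^-$ kills $\Lambda^d(\xi)\subseteq F$ for $d\leq i$, while $I^+$ kills it for $d>i$. Hence $I^+\cap I^-=0$.
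\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:A}]
(1) The $\Lambda(\xi)$-module $\Lambda^{>n-i}(\xi)$ has a graded free resolution with all generators in degrees $>n-i$. Tensoring with $C$, we resolve $I^+$ by sums of $P_j$ with $j>n$. Likewise, $I^-$ is resolved by sums of $P_j$ with $j<0$. Hence $\Ext^*_{\mathcal M}(I^\pm,M)=0$ for every $\sA$-module $M$, and Lemma~\ref{lem:exact} gives $\Ext^{>0}_{\mathcal M}(e_i\sA,M)=0$. So projective $\sA$-resolutions compute extensions in $\mathcal M$, and the natural map
\[
\Ext^*_{\sA}(\bk_i,\bk_j)\to\Ext^*_{\mathcal M}(\bk_i,\bk_j)
\]
is an isomorphism. It respects products, the length grading and the action of $GL(V)$.

The relations \eqref{eqn:rel} span the symmetric tensors that annihilate $\omega$, so $C$ is the quadratic dual of $D$. A polynomial ring modulo a nonzero quadric is Koszul \cite[Chapter~2]{pp}. Hence $C$ is Koszul and $\Ext^*_C(\bk,\bk)\cong D$ \cite[\S\S2.9--2.10]{bgs}. Here the dual of the span of the $\xi_k$ is $V^*$, and it gives the extensions from $\bk_i$ to $\bk_{i+1}$. Taking the component of the appropriate height proves the formula. It also shows that $\Ext^d_\sA$ is concentrated in length $d$, so $\sA$ is Koszul.

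(2) The monomial basis gives the form of the weights. Let $K=[1,N]\setminus(X\cup Y)$. The weight space of $P_i$ has the basis $\xi_{Y\cup K'}\eta_{X\cup K'}z^a$ with $K'\subseteq K$, in degrees $|X|+|Y|+2|K'|+2a$. The weight space of $I^+$ is spanned by the monomials with $|K'|>n-i-|Y|=\ell-1-m$. In the other basis, that of $I^-$ is spanned by those with $|K'|>m$. With $u=q^2$, Lemma~\ref{lem:exact} gives the series
\[
\frac{q^{|X|+|Y|}}{1-u}\Bigg(\sum_{k\leq m}\binom{\ell}{k}u^k-\sum_{k\geq\ell-m}\binom{\ell}{k}u^k\Bigg)=q^{|X|+|Y|}h_{\ell,m}(u).\qedhere
\]
\end{proof}

We next compare this series with \eqref{eqn:cartan}. For $c=c(v,R)$, put $d_v(c)=|R\sd[1,t(v)-1]|$. By Theorem~\ref{thm:verma}, this is the radical layer of $Z(v)$ that contains $\hL(c)$.

\begin{lem}\label{lem:count}
The Hilbert series of the weight $x$ subspace of $e_i\sA e_j$ is
\[
\sum_v q^{d_v(i,0)+d_v(j,x)},
\]
where $v$ runs over the common vertices of $(i,0)$ and $(j,x)$.
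\end{lem}

\begin{proof}
Both sides vanish unless $x=\epsilon_Y-\epsilon_X$ and $j=i-|X|+|Y|$ for disjoint sets $X$ and $Y$. Keep the notation $K,\ell,m$. A common vertex $v$ amounts to a choice of $t\in K$ and of $K'\subseteq K\setminus\{t\}$ with $|K'|=m$, where $(i,0)=c(v,X\cup K')$ and $(j,x)=c(v,Y\cup K')$. Its exponent is $|X|+|Y|+2\delta$, where $\delta=|K'\sd(K\cap[1,t-1])|$. Summing $u^\delta\sigma^{|K'|}$ over all $t$ and all $K'$ gives
\[
\sum_{a=1}^{\ell}(u+\sigma)^{a-1}(1+u\sigma)^{\ell-a}=\frac{(1+u\sigma)^\ell-(u+\sigma)^\ell}{(1-u)(1-\sigma)}.
\]
The coefficient of $\sigma^m$ is $h_{\ell,m}(u)$.
\end{proof}

\section{The basic algebra and extensions between irreducibles}

Let $E=\End_{G_1}(Q_0\oplus\dots\oplus Q_n)$ be the basic algebra of $\mathcal C$, so that $\mathcal C$ is equivalent to the category of finite-dimensional right $E$-modules. The group $G$ acts on $E$ by conjugation. This section is devoted to the following theorem.

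\begin{thm}\label{thm:basic}
For every prime $p$ and every $n\geq1$, there is an isomorphism $\sA\cong E$, which is $G$-equivariant when $G$ acts on $\sA$ through the Frobenius map. In particular, $E$ is Koszul. If $d=r+s$ and $i-j=r-s$ with integers $r,s\geq0$, then
\[
\Ext^d_{G_1}(L_i,L_j)^{(-1)}\cong D_{r,s}\cong\nabla(r\epsilon_1-s\epsilon_N).
\]
All other groups $\Ext^d_{G_1}(L_i,L_j)$ vanish, and the Yoneda product is given by multiplication in $D$.
\end{thm}

Write $e_iEe_j=\Hom_{G_1}(Q_j,Q_i)$ and $J=\rad E$. The weight $px$ subspace of $e_iEe_j$ is $\Hom_{G_1T}(\hQ(j,x),\hQ(i,0))$, and an element lies in $J^d$ if and only if its image lies in $\rad^dQ_i$. So by Corollary~\ref{cor:arrow}(1), a choice of arrows of weight $p\epsilon_k$ in $e_iEe_{i+1}$ and of weight $-p\epsilon_k$ in $e_{i+1}Ee_i$, for all $i$ and $k$, gives a basis of $J/J^2$. We first make this choice equivariantly.

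\begin{lem}\label{lem:lift}
For $0\leq i<n$ there are $G$-maps
\[
\xi^{(i)}:V^{(1)}\to e_iEe_{i+1},\qquad \eta^{(i)}:V^{*(1)}\to e_{i+1}Ee_i
\]
which take the standard basis vectors to arrows.
\end{lem}

\begin{proof}
Let $v=w_0\nu_i$, so that $\mu=v+(p-1)\rho$ is the highest weight of $Q_i$. The module $M=V^{(1)}\otimes Q_{i+1}$ has a Weyl filtration, and by Brauer's formula
\[
\ch M=\sum_{u\in W\nu_{i+1}}\chi((p-1)\rho+p\epsilon_1+u).
\]
The coordinates of $u$ lie between $-p$ and $0$, so $p\rho+p\epsilon_1+u$ is weakly decreasing. Thus each term is zero or has a dominant argument. Since $i<n$, we have $v-p\epsilon_1\in W\nu_{i+1}$, so $\chi(\mu)$ occurs. By (F4), there is a nonzero map $M\to\nabla(\mu)$.

As $\mu$ is the highest weight of $Q_i$, there is a surjection $Q_i\to\nabla(\mu)$ whose kernel has a good filtration. So our map lifts to $M\to Q_i$, and this lift defines $\xi^{(i)}$. By \eqref{eqn:frob}, the surjection gives a map $\phi:Q_i\to\hZ'(\mu)$ with $\phi\,\xi^{(i)}(v_k)\neq0$ for some $k$. Now $\hZ'(\mu)=Z(v,S)$ with $S=[t(v)+1,N]$, and $c(v,S)=(i,0)$. The module $\hL(i+1,\epsilon_k)$ is a composition factor, so $(i+1,\epsilon_k)=c(v,S\cup\{k\})$. By Corollary~\ref{cor:arrow}(2), $\xi^{(i)}(v_k)\notin J^2$. Since $J^2$ is $G$-stable and $V^{(1)}$ is irreducible, this holds for every $k$.

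For $\eta^{(i)}$, argue in the same way with the highest weight of $Q_{i+1}$ and with $M=V^{*(1)}\otimes Q_i$. Here $\ch M=\sum_{u\in W\nu_i}\chi((p-1)\rho-p\epsilon_N+u)$, and $w_0\nu_{i+1}+p\epsilon_N\in W\nu_i$.
\end{proof}

Put $\xi=\sum_i\xi^{(i)}$, $\eta=\sum_i\eta^{(i)}$, $\xi_k=\xi(v_k)$ and $\eta_k=\eta(v_k^*)$.

\begin{lem}\label{lem:ext}
For any choice of maps in Lemma~\ref{lem:lift}, we have $\xi(u)^2=0$ and $\eta(u^*)^2=0$ for all $u\in V^{(1)}$ and $u^*\in V^{*(1)}$.
\end{lem}

\begin{proof}
By \eqref{eqn:cartan}, every weight of $E$ has the form $p(\epsilon_{R'}-\epsilon_R)$. Hence $\xi_1^2=\eta_1^2=0$, and $G$ is transitive on nonzero vectors.
\end{proof}

The mixed relations are more delicate, as the relevant weight spaces of $E$ can be large. Let $\mathfrak s\subset V\otimes V^*$ be the kernel of the trace. It is the Weyl module $\Delta(\theta)$, so it is generated over $B$ by $v_1\otimes v_N^*$. Define $G$-maps $f_i,g_i:\mathfrak s^{(1)}\otimes Q_i\to Q_i$ by restricting
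\[
u\otimes u^*\otimes m\mapsto\xi(u)\eta(u^*)m\qquad\text{and}\qquad u\otimes u^*\otimes m\mapsto\eta(u^*)\xi(u)m,
\]
respectively.

\begin{lem}\label{lem:mixed}
If $i\in\{0,n\}$, then $f_i=g_i=0$. If $0<i<n$, then $g_i=hf_i$ for some $G$-automorphism $h$ of $Q_i$.
\end{lem}

\begin{proof}
Suppose that $(i,0)=c(v,R)$ and $(i,\theta)=c(v,R')$ for some vertex $v$. Then
\begin{equation}\label{eqn:theta}
t(v)\notin\{1,N\},\qquad 1\notin R,\qquad N\in R,\qquad R'=R\sd\{1,N\}.
\end{equation}
This forces $0<i<n$. So $p\theta$ is not a weight of $e_0Ee_0$ or of $e_nEe_n$, and the first claim follows.

Let $0<i<n$, put $M=\mathfrak s^{(1)}\otimes Q_i$, and let $f$ be either $f_i$ or $g_i$. We claim that
\begin{equation}\label{eqn:onto}
f^*:\Hom_G(Q_i,Q_i)\to\Hom_G(M,Q_i)\quad\text{is surjective.}
\end{equation}
Both $Q_i$ and $M$ have Weyl filtrations. By (F4), it is therefore enough to prove that
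\[
f^*:\Hom_G(Q_i,\nabla(\mu))\to\Hom_G(M,\nabla(\mu))
\]
is surjective for each $\nabla(\mu)$ in a good filtration of $Q_i$. For such $\mu$, the source contains a nonzero element. By \eqref{eqn:frob} it gives a nonzero map $\phi:Q_i\to\hZ'(\mu)$, so $v=\mu-(p-1)\rho$ is a vertex of $(i,0)$.

Since $v_1\otimes v_N^*$ generates $\mathfrak s^{(1)}$ over $B$, restriction to $(v_1\otimes v_N^*)\otimes Q_i$ gives an injection
\[
\Hom_G(M,\nabla(\mu))=\Hom_B(M,\mu)\hookrightarrow\Hom_{G_1T}(\hQ(i,\theta),\hZ'(\mu)).
\]
By Proposition~\ref{prop:mult}, the last space has dimension at most one. If it is zero, there is nothing to prove. Otherwise $v$ is also a vertex of $(i,\theta)$, and \eqref{eqn:theta} holds. We have $\hZ'(\mu)=Z(v,S)$ with $S=[t(v)+1,N]$, so $R$ agrees with $S$ at both $1$ and $N$. Hence each step of the two paths
\[
R,\ R\cup\{1\},\ R'\qquad\text{and}\qquad R,\ R\setminus\{N\},\ R'
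\]
enlarges the symmetric difference with $S$. Applying Corollary~\ref{cor:arrow}(2) twice along each path gives $\phi\,\xi_1\eta_N\neq0$ and $\phi\,\eta_N\xi_1\neq0$. So $f^*$ is nonzero, and thus surjective. This proves \eqref{eqn:onto}.

We conclude that $g_i=hf_i$ and $f_i=h'g_i$ for some $h,h'\in\End_G(Q_i)$. If $f_i=0$, we may take $h=1$. Otherwise $1-h'h$ kills $f_i$, so it is not invertible. As $\End_G(Q_i)$ is local, $h$ is then invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basic}]
For $i=1,\dots,n-1$ in turn, take $h$ as in Lemma~\ref{lem:mixed} and replace $\xi^{(i)}$ by $-h\xi^{(i)}$. The new map still satisfies Lemma~\ref{lem:lift}. The replacement achieves $f_i+g_i=0$, and it does not affect $f_j$ or $g_j$ for $j<i$. At the end $f_i+g_i=0$ for all $i$. This says that $u\otimes u^*\mapsto\xi(u)\eta(u^*)+\eta(u^*)\xi(u)$ vanishes on $\mathfrak s^{(1)}$. Together with Lemma~\ref{lem:ext}, it gives all the relations \eqref{eqn:rel}.

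We obtain an equivariant homomorphism $\sA\to E$. It is surjective because the arrows span $J/J^2$. Lemma~\ref{lem:count} at $q=1$ and \eqref{eqn:cartan} show that $\dim\sA=\dim E$, so it is an isomorphism.

The space $\Hom_{G_1}(Q_i,L_i)$ is one-dimensional of weight zero. So the action of $G$ on the extension groups is the one induced by its action on $E$, and Proposition~\ref{prop:A}(1) applies. Finally, $\nabla(r\epsilon_1-s\epsilon_N)$ is the space of sections of $\mathcal O(r,s)$ on the incidence divisor $\{\omega=0\}\subset\mathbb P^n\times\mathbb P^n$. This space is $D_{r,s}$, since $H^1(\mathbb P^n\times\mathbb P^n,\mathcal O(r-1,s-1))=0$.
\end{proof}

\section{The Loewy series for $\hQ(\lambda_i+p\nu)$}

We can now prove \cite[Conjecture~7.1]{hardesty}, and with it an unconditional and explicit form of \cite[Theorem~7.3]{hardesty}.

\begin{thm}\label{thm:proj}
Let $p$ be any prime, $0\leq i\leq n$ and $\nu\in\bX$. The module $\hQ=\hQ(\lambda_i+p\nu)$ is rigid of Loewy length $2n+1$. Its composition factors are the modules
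\[
\hL_{X,Y}=\hL(\lambda_{i-|X|+|Y|}+p\nu-p\epsilon_X+p\epsilon_Y),
\]
where $X,Y\subseteq[1,N]$ are disjoint, $|X|\leq i$ and $|Y|\leq n-i$. Putting $\ell=N-|X|-|Y|$ and $m_0=\min(i-|X|,\,n-i-|Y|)$, we have
\begin{equation}\label{eqn:layers}
\sum_d[\radl_d\hQ:\hL_{X,Y}]\,q^d=q^{|X|+|Y|}\sum_{k=0}^{m_0}\binom{\ell}{k}\big(q^{2k}+q^{2k+2}+\dots+q^{2(\ell-1-k)}\big).
\end{equation}
Moreover, in the Grothendieck group of $G_1T$,
\begin{equation}\label{eqn:recip}
[\radl_d\hQ]=\sum_{\mu\in\bX}\sum_{k=0}^d[\radl_k\hZ(\mu):\hL(\lambda_i+p\nu)]\,[\radl_{d-k}\hZ(\mu)].
\end{equation}
\end{thm}

\begin{proof}
We may assume that $\nu=0$. By Theorem~\ref{thm:basic}, $Q_i$ corresponds to $e_i\sA$. Since $\sA$ is finite-dimensional and generated in degrees $0$ and $1$, the radical filtration is the filtration by degree. So $[\radl_d\hQ:\hL(j,x)]$ is the dimension of the part of $e_i\sA e_j$ with degree $d$ and weight $x$. Formula \eqref{eqn:recip} is now Lemma~\ref{lem:count}.

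In the sum defining $h_{\ell,m}$, the terms for $k$ and $\ell-k$ cancel whenever both occur. Hence only the terms with $k\leq\min(m,\ell-1-m)=m_0$ remain, and Proposition~\ref{prop:A}(2) gives the list of factors and \eqref{eqn:layers}. The polynomial \eqref{eqn:layers} has degree $2n-|X|-|Y|$, so the Loewy length is $2n+1$.

For rigidity we argue as in \cite[Proposition~2.4.1]{bgs}. The module $e_i\sA$ is indecomposable and injective, so its socle is simple and must be its degree $2n$ part. A nonzero homogeneous element of degree $d$ generates a submodule containing the socle, so it is not killed by $\sA_{2n-d}$. Therefore the socle filtration is also the filtration by degree.
\end{proof}

\begin{rmk}
For $n=2$ and $i=1$, summing \eqref{eqn:layers} over the pairs with $|X|=|Y|$ gives $1+10q^2+q^4$. This agrees with the Hilbert series found in \cite{towers}.
\end{rmk}

\section{Characters in the remaining blocks}

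Let $L_\zeta(\lambda)$ and $\Delta_\zeta(\lambda)$ be the irreducible and Weyl modules of quantum $GL_N$ over $\mathbb C$, at a root of unity of quantum characteristic $p$. We say that \emph{Lusztig's formula holds} in a block of $G_1$ if $\ch L(\lambda)=\ch L_\zeta(\lambda)$ for all restricted $\lambda$ in that block. For a regular block, this is the usual form of Lusztig's conjecture for restricted weights.

\begin{thm}\label{thm:converse}
Consider a block of $G_1$, and let $m$ be the largest multiplicity of a residue in its content.
\begin{enumerate}
\item If $m\geq N-1$, then Lusztig's formula holds in the block.
\item If $p<m\leq N-2$, then it fails.
\end{enumerate}
In particular, if $N>p^2$, then it holds exactly in the determinant twists of the Steinberg block and of the blocks $\mathcal C$.
\end{thm}

For odd $p\nmid N$, part (1) follows from \cite[Proposition~4.1]{hardesty}. The weights used for (2) were suggested by the theory of Rouquier blocks \cite{jlm}, where adjustment matrices involve the decomposition numbers of smaller general linear groups.

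Put $\psi(\gamma)=\chi(\gamma-\rho)$, which is alternating in $\gamma$, and let $\beta=\lambda+\rho$ with $\lambda$ dominant. By Jantzen's sum formula \cite[II.8.19]{jantzen}, $\Delta(\lambda)$ is irreducible if and only if
\begin{equation}\label{eqn:sum}
\sum_{k<l}\ \sum_{0<ap<\beta_k-\beta_l}\val_p(ap)\,\psi\big(\beta-ap(\epsilon_k-\epsilon_l)\big)=0 .
\end{equation}
The same criterion holds for $\Delta_\zeta(\lambda)$ with $\val_p(ap)$ replaced by $1$ (see \cite{jm,aku}).

\begin{lem}\label{lem:vanish}
Suppose that every multiple of $p$ strictly between $\beta_N$ and $\beta_1$ is a coordinate of $\beta$. Then each term of \eqref{eqn:sum} with $p\mid\beta_k$ or $p\mid\beta_l$ is zero.
\end{lem}

\begin{proof}
The coordinate divisible by $p$ moves to a multiple of $p$ strictly between $\beta_l$ and $\beta_k$. It then equals a third coordinate, which has not moved.
\end{proof}

\begin{lem}\label{lem:fail}
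Let $N=p+3$ and $0<b\leq b'<p$. Define the restricted weight $\lambda(b,b')$ by
\[
\lambda(b,b')+\rho=\big((p+1)p+b,\ (p+1)p,\ p^2,\ \dots,\ 2p,\ p,\ b'\big).
\]
Then $\ch L(\lambda(b,b'))\neq\ch L_\zeta(\lambda(b,b'))$.
\end{lem}

\begin{proof}
First consider $\mu=\lambda(b,b)$. By Lemma~\ref{lem:vanish}, only the terms $\psi_a=\psi(\mu+\rho-ap\theta)$ with $1\leq a\leq p$ survive in \eqref{eqn:sum}. Exchanging the first and last coordinates shows that $\psi_{p+1-a}=-\psi_a$. Hence $\sum_a\psi_a=0$, and $\Delta_\zeta(\mu)$ is irreducible. On the other hand,
\[
\sum_a\val_p(ap)\,\psi_a=\psi_p+\sum_a\psi_a=\psi_p .
\]
This is nonzero, because the coordinates $p+b$, $p^2+b$ and $p,2p,\dots,(p+1)p$ are distinct. Thus
\begin{equation}\label{eqn:smaller}
\dim L(\mu)<\dim\Delta(\mu)=\dim L_\zeta(\mu).
\end{equation}

Now let $\lambda=\lambda(b,b')$ with $b<b'$. The number $\langle\lambda+\rho,\theta^\vee\rangle$ lies strictly between $p^2$ and $(p+1)p=\langle\mu+\rho,\theta^\vee\rangle$. For every other root, $\lambda$ and $\mu$ lie on the same wall or between the same two walls. So $\mu$ is in the upper closure of the facet of $\lambda$, and the translation functor takes $L(\lambda)$ to $L(\mu)$ \cite[II.7.15]{jantzen}. This functor is given by tensoring with the irreducible module $\operatorname{Sym}^{b'-b}V^*$, whose character is $\chi(\mu-\lambda)$, and projecting to the linkage class of $\mu$.

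Suppose that $\ch L(\lambda)=\ch L_\zeta(\lambda)$. By the quantum linkage principle \cite{andersen}, $\ch L(\mu)$ is then the character of the corresponding summand of $\Delta_\zeta(\mu-\lambda)\otimes L_\zeta(\lambda)$. This summand has highest weight $\mu$, so it has $L_\zeta(\mu)$ as a composition factor. That contradicts \eqref{eqn:smaller}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
After a determinant twist, we may assume that the residue $0$ has multiplicity $m$.

(1) Up to a power of the determinant, the restricted weights in the block are $(p-1)\rho$ or the $\lambda_i$. The coordinates of $\lambda_i+\rho$ are $0,p,\dots,(n-1)p$ and $(n-i)p-b$. So in either case Lemma~\ref{lem:vanish} kills every term of \eqref{eqn:sum}, and both $\Delta(\lambda)$ and $\Delta_\zeta(\lambda)$ are irreducible.

(2) The content contains $\{0^{p+1},b,b'\}$ for some $0<b\leq b'<p$. Take the sequence in Lemma~\ref{lem:fail} and append coordinates with the remaining residues, each smaller than the previous one by an amount in $[1,p]$. The result is $\lambda+\rho$ for a restricted weight $\lambda$ in the block. The weight spaces of $L(\lambda)$ whose weights differ from $\lambda$ by the root lattice of $GL_{p+3}$ form the irreducible $GL_{p+3}$-module of the same highest weight \cite[II.2.11]{jantzen}. The same statement, with the same proof, holds for $L_\zeta(\lambda)$. This highest weight is a determinant twist of $\lambda(b,b')$, so the two characters differ by Lemma~\ref{lem:fail}.

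Finally, if $N>p^2$, then some residue occurs more than $p$ times.
\end{proof}

\begin{rmk}
For $p=2$, the weight in Lemma~\ref{lem:fail} is $\varpi_2+\varpi_3$ for $SL_5$, and the dimensions in \eqref{eqn:smaller} are $74$ and $75$. Theorem~\ref{thm:converse} makes no claim about the blocks with $m\leq\min(p,N-2)$, which exist only when $N\leq p^2$.
\end{rmk}

\end{document}
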